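\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{parskip}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
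\DeclareMathOperator{\wt}{wt}

\title{Recovering generators from semicircular perturbations\\ over arbitrary diffuse subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\X$ be a finite self-adjoint tuple generating a tracial von Neumann algebra $M$, and let $\bS$ be a free semicircular family, free from $M$. Major and Shlyakhtenko proved that
$$\X\subset W^*(N,\X+\sqrt t\,\bS)\qquad\text{for all }t>0$$
when $\X$ is singular over a diffuse abelian algebra $N$, which may have to be taken in $M^\omega$. We prove that if $M$ has property $\Gamma$ or is amenable, then this holds for \emph{every} diffuse $N\subseteq M$ and every $\X$. If $M$ is non-prime, a single $N\subseteq M$ works for all generators. For non-prime and property (T) factors, every diffuse $N$ works when $t$ is small. On the other hand, some Cartan factors and some non-prime factors have a diffuse abelian subalgebra for which the inclusion fails at large $t$, and for fixed $N\subset M$ the answer can depend on the generators.
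\end{abstract}

\section{Introduction}

Strong 1-boundedness, introduced by Jung \cite{Jun07} and quantified by Hayes' 1-bounded entropy \cite{Hay18}, is a von Neumann algebra invariant that grew out of Voiculescu's free entropy dimension \cite{Voi96}. It holds for factors with property $\Gamma$, a Cartan subalgebra, a tensor decomposition or property (T) (\cite{Jun07,Hay18,HJKE25}), and it fails for the free group factors.

Major and Shlyakhtenko \cite{MS25} found a non-microstates explanation for several of these results. Let $\X$ be a self-adjoint $d$-tuple, $N$ a von Neumann subalgebra of the ambient algebra, and $\bS$ a free $(0,1)$-semicircular $d$-tuple, free from $W^*(N,\X)$. The relative free Fisher information $\Phi^*(\X+\sqrt t\,\bS:N)$ of \cite{Voi98-1} attains its largest possible value $d/t$ exactly when
\begin{equation}\label{rec}
\X\subset W^*(N,\X+\sqrt t\,\bS).
\end{equation}
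Their main theorem gives \eqref{rec} for all $t>0$ if $N\subseteq W^*(\X)^\omega$ is diffuse, separable and abelian, and the $N$--$N$ bimodule generated by $\X$ is disjoint from the coarse one. This hypothesis ties $N$ closely to $\X$. For property $\Gamma$ they take $N$ to consist of central sequences, and for tensor products they treat generators adapted to the decomposition. One would like to know whether it is enough, in their three classes of examples, for $N$ to be any diffuse subalgebra of $W^*(\X)$.

We show that the answer is yes for property $\Gamma$ and no for the other two classes. Our main result, Theorem \ref{main}, concerns arbitrary $N$ and $\X$. It says that the algebra $Q$ of elements which can be recovered at every $t$ contains everything singular over a subalgebra of $Q$, and absorbs every subalgebra with diffuse asymptotic commutant that it meets diffusely. The first property contains the theorem of \cite{MS25} and removes the restrictions on generators from its corollaries. The second gives \eqref{rec} for all diffuse $N$, all generators and all $t$ in amenable algebras and in factors with property $\Gamma$, even when nothing outside $N$ is singular over $N$. For non-prime and property (T) factors we obtain \eqref{rec} for all diffuse $N$ and small $t$ (Theorem \ref{small}). Theorem \ref{counter} gives the counterexamples for large $t$ and shows that \eqref{rec} depends on the generators. Finally, in a free group factor with $N$ diffuse and amenable, $Q$ is exactly the maximal amenable extension of $N$. We do not know whether property $\Gamma$ is necessary for a factor to satisfy \eqref{rec} for all diffuse $N$ and all $t$, and we do not settle the case of property (T) and large $t$.

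The main tool is a description of $L^2(W^*(N,\X+\sqrt t\,\bS))$ by creation operators alone. It is a relative form of the free Segal--Bargmann transform (\cite{Bia97}, see also \cite{Ceb13}), and it provides many triangular operators preserving that space, whose spectral subspaces we then study. The idea of separating $\X$ from the noise by bimodule type is from \cite{MS25}. The two properties of $Q$ parallel known properties of 1-bounded entropy \cite{Hay18} and of free products (\cite{Pop83,Hou15,Oza15}), and Theorem \ref{small} adapts Popa's rigidity and spectral gap arguments (\cite{Pop06,Pop07}). The counterexamples start from the moment-cumulant formula, read as an integration by parts formula of infinite order. It was used in this way to separate $\chi$ from $\chi^*$ in \cite{Ope26,Jek26}. The additional difficulty here is that the generator of $N$ carries no noise.

\section{Main Results}

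The operator-algebraic arguments come first. Entropy enters only in the last two subsections.

Let $(M,\tau)$ be a tracial von Neumann algebra with separable predual, $N\subseteq M$ a von Neumann subalgebra, and $\X=(x_1,\dots,x_d)$ a self-adjoint tuple with $M=W^*(N,\X)$. We do not assume $N\subseteq W^*(\X)$, so a separable $N\subseteq W^*(\X)^\omega$ is allowed. Subalgebras are unital, and $\omega$ is a free ultrafilter on $\mathbb N$. Put
$$\wM=M*W^*(\bS),\qquad M_t=W^*(N,\X+\sqrt t\,\bS),\qquad Q_t=M\cap M_t,\qquad Q=\bigcap_{t>0}Q_t.$$
Thus $N\subseteq Q$, and \eqref{rec} says that $Q_t=M$, or equivalently $M_t=\wM$. We write $E_D$ for the trace-preserving conditional expectation onto $D$ and for its extension to $L^2$, and we set $E_t=E_{M_t}$.

A $D$--$D$ bimodule is \emph{coarse} if it embeds in a multiple of $L^2(D)\otimes L^2(D)$. It is then also coarse over every subalgebra of $D$. An element $a\in M$ is \emph{singular over $D$} if $L^2(DaD)$ has no nonzero coarse sub-bimodule.

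\begin{thm}\label{main}
For every $N$ and $\X$ as above, the following hold.
\begin{enumerate}[(a)]
\item For each $t>0$, the $Q_t$--$Q_t$ bimodule $L^2(M)\ominus L^2(Q_t)$ is coarse. In particular, $Q$ contains every element of $M$ that is singular over some von Neumann subalgebra of $Q$.
\item If $P\subseteq M$ is a von Neumann subalgebra such that $P\cap Q$ and $P'\cap M^\omega$ are diffuse, then $P\subseteq Q$.
\end{enumerate}
\end{thm}

We use the standard Fock model of $\wM$ (see \cite{Shl99}). Let $M\langle\bc\rangle$ be the algebra obtained by freely adjoining indeterminates $c_1,\dots,c_d$ to $M$. Identify the monomial $m_0c_{i_1}m_1\cdots c_{i_k}m_k$ with
$$m_0\otimes e_{i_1}\otimes m_1\otimes\cdots\otimes e_{i_k}\otimes m_k\in\cF_k:=L^2(M)\otimes(\C^d\otimes L^2(M))^{\otimes k}.$$
Let $\cF=\bigoplus_{k\ge0}\cF_k$ and $\cF_+=\bigoplus_{k\ge1}\cF_k$, and let $\Pi_k,\Pi_+$ be the projections onto $\cF_k,\cF_+$. Left multiplication by $c_i$ is an isometry $\ell_i$, with $\ell_i^*\cF_0=0$ and $\ell_i^*m\ell_j=\delta_{ij}\tau(m)$ for $m\in M$. Then $L^2(\wM)=\cF$ as $M$--$M$ bimodules, with trace vector $1\in\cF_0=L^2(M)$, and $s_i$ acts on the left as $\ell_i+\ell_i^*$. The bimodule $\cF_+$ is coarse. Write $\widehat b\in\cF$ for the vector of $b\in\wM$, and put
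$$\cH_t=L^2(M_t)\subseteq\cF,\qquad\cW=\{w\in\Alg(M,\bS):E_M(w)=0\}.$$

\begin{lem}\label{fock}
The vectors $\widehat b$ with $b\in\Alg(N,\X+\sqrt t\,\bS)$ are exactly the elements of the subalgebra $\Alg(N,\X+\sqrt t\,\bc)$ of $M\langle\bc\rangle$. Consequently $\cH_t$ is the closure of this subalgebra, $\Pi_0\cH_t$ is dense in $L^2(M)$, and $Q_t$ decreases as $t$ increases.
\end{lem}

\begin{proof}
Put $z_i=x_i+\sqrt t\,c_i$, and let $V_k$ be the span of the words $\xi=n_0z_{i_1}n_1\cdots z_{i_l}n_l$ with $l\le k$ and $n_j\in N$. Expanding $\xi$ according to the first occurrence of an indeterminate gives
$$\ell_i^*\xi=\sqrt t\sum_{j:\,i_j=i}\tau(n_0x_{i_1}\cdots x_{i_{j-1}}n_{j-1})\,n_jz_{i_{j+1}}\cdots z_{i_l}n_l\in V_{l-1}.$$
Hence $(x_i+\sqrt t\,s_i)\xi\in z_i\xi+V_{l-1}$. By induction, the vector of a word of degree $k$ in $\X+\sqrt t\,\bS$ equals the same word in the $z_i$ modulo $V_{k-1}$. This proves the first assertion. It follows that $\Pi_0\cH_t\supseteq\Alg(N,\X)$. Finally, for $0<r<1$ the contraction $\sum_kr^k\Pi_k$ substitutes $rc_i$ for $c_i$. It therefore maps $\cH_{t/r^2}$ into $\cH_t$, and it fixes $L^2(M)$.
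\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
We claim that
\begin{equation}\label{dense}
E_ME_t(\cW)\text{ is a dense subspace of }L^2(M)\ominus L^2(Q_t).
\end{equation}
It is orthogonal to $Q_t$, since $\tau(qE_ME_t(w))=\tau(qw)=0$ for $q\in Q_t$ and $w\in\cW$. Suppose that $\xi\in L^2(M)\ominus L^2(Q_t)$ is orthogonal to it. Then $E_t\xi\perp\cF_+$, so $E_t\xi\in L^2(M)\cap L^2(M_t)=L^2(Q_t)$ and $\norm{E_t\xi}^2=\langle E_t\xi,\xi\rangle=0$. Thus $\xi\perp\Pi_0\cH_t$, and $\xi=0$ by Lemma \ref{fock}.

So $E_ME_t:\cF_+\to L^2(M)\ominus L^2(Q_t)$ is a $Q_t$-bimodular map with dense range. Its polar decomposition shows that the target is coarse. If $a$ is singular over $D\subseteq Q$, then the projection of $L^2(DaD)$ to this target is $D$-bimodular and must vanish. Hence $a\in Q_t$ for every $t$.
\end{proof}

It follows that all of $L^2(\wM)\ominus L^2(Q_t)$ is coarse over $Q_t$. In a coarse bimodule, $\langle a_n\xi b_n,\xi\rangle\to0$ whenever $a_n,b_n$ are bounded and $b_n\to0$ weakly. For $\xi\in L^2(\wM)$ we therefore have
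\begin{equation}\label{mix}
\xi=a_n\xi b_n\text{ for contractions }a_n,b_n\in Q_t\text{ with }b_n\to0\text{ weakly}\quad\Longrightarrow\quad\xi\in L^2(Q_t).
\end{equation}

Part (b) needs two more lemmas. The first turns the density of $\Pi_0\cH_t$ into a uniform estimate.

\begin{lem}\label{tri}
Let $\Theta=\begin{pmatrix}T&0\\K&B\end{pmatrix}$ be a bounded operator on $\cF_0\oplus\cF_+$ with $T=T^*$ and $\Theta\cH_t\subseteq\cH_t$, and let $\delta>\norm B$.
\begin{enumerate}[(i)]
\item If $\xi$ is in the range of $1_{[\delta,\infty)}(\abs T)$, then $\xi+\sum_{n\ge0}B^nKT^{-n-1}\xi\in\cH_t$.
\item If $\delta\ge2\norm B$, then $\dist(T^2\xi,\cH_t)\le\norm{KT\xi}+(\delta^2+2\delta\norm K)\norm\xi$ for all $\xi\in\cF_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose $\norm B<\delta_1<\delta_2<\delta$, and put $p=1_{[\delta_1,\infty)}(\abs T)$ and $G=\sum_{n\ge0}B^nKT^{-n-1}p$. Then $GT=Kp+BG$, so for $V=\begin{pmatrix}1&0\\G&1\end{pmatrix}$ we have
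$$V^{-1}\Theta V=\begin{pmatrix}T&0\\K(1-p)&B\end{pmatrix}=Tp\oplus\Theta'.$$
Here $\Theta'$ acts on $(1-p)\cF_0\oplus\cF_+$. It is triangular with diagonal entries of norm at most $\delta_1$, so its spectral radius is at most $\delta_1$.

Let $f$ be a continuous function on $\{z\in\C:\abs z\le\delta_2\}\cup[-\norm T,\norm T]$ which is $0$ on the disc and $1$ where $\abs z\ge\delta$. This compact set has connected complement, so by Mergelyan's theorem $f$ is a uniform limit of polynomials $f_k$. Then $f_k(\Theta')\to0$ by the Cauchy integral formula, and so $f_k(\Theta)\to Vf(T)\Pi_0V^{-1}=Vf(T)\Pi_0$ in norm. This operator therefore preserves $\cH_t$. Since $\Pi_0\cH_t$ is dense in $\cF_0$, we get $Vf(T)\cF_0\subseteq\cH_t$, which gives (i).

(ii) Let $q=1_{[\delta,\infty)}(\abs T)$, so that $\norm{T^2(1-q)\xi}\le\delta^2\norm\xi$. Apply (i) to $T^2q\xi$. The term $n=0$ has norm at most $\norm{KT\xi}+\delta\norm K\norm\xi$, and the others contribute at most $\sum_{n\ge1}2^{-n}\delta\norm K\norm\xi$.
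\end{proof}

Next we construct such operators. For $b\in\wM$, compress left multiplication by $b$ to a map $\cF_0\to\cF_k$, and let $\sL_k(b)$ be the operator on $\cF$ that applies this map to the first tensor leg. Define $\sR_k(b)$ in the same way from right multiplication and the last leg. These operators have norm at most $\norm b$, and they depend weakly continuously on $b$ in bounded sets. For $b\in\Alg(M,\bS)$ they are left and right multiplication by $\Pi_k\widehat b$ in $M\langle\bc\rangle$. By continuity, $\sL_k(b)$ and $\sR_l(b')$ commute for all $b,b'\in\wM$. Given $0<r<1$, put $\sL(b)=\sum_kr^k\sL_k(b)$ and $\sR(b)=\sum_kr^k\sR_k(b)$.

\begin{lem}\label{mult}
Let $b_j,b_j'\in M_{t/r^2}$ $(1\le j\le n)$ be contractions. Then $\Theta=\frac1n\sum_j\sL(b_j)\sR(b_j')$ preserves $\cH_t$ and $\cF_+$, and its entries satisfy
$$T\xi=\frac1n\sum_jE_M(b_j)\xi E_M(b_j'),\qquad\norm K\le\frac1{(1-r)^2}-1,\qquad\norm B\le\frac1{(1-r)^2}\Big\|\frac1n\sum_jb_j\otimes(b_j')^{\op}\Big\|_{\min}.$$
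\end{lem}

\begin{proof}
If $b\in\Alg(N,\X+r^{-1}\sqrt t\,\bS)$, then $\sL(b)$ and $\sR(b)$ are multiplications by an element of $\Alg(N,\X+\sqrt t\,\bc)$, so they preserve $\cH_t$ by Lemma \ref{fock}. Kaplansky's theorem extends this to $b\in M_{t/r^2}$. Now write $\Theta=\sum_{k,l}r^{k+l}\Theta_{k,l}$, where $\Theta_{k,l}=\frac1n\sum_j\sL_k(b_j)\sR_l(b_j')$ is a contraction raising the degree by $k+l$. This gives the statements about $T$ and $K$. On $\cF_m$ with $m\ge1$ the first and last legs are distinct. There $\Theta_{k,l}$ is a compression of the operator $\frac1n\sum_jb_j\otimes(b_j')^{\op}$ on $\cF\otimes\cF$, tensored with the identity of the middle legs. This bounds $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Fix $t>0$ and a Haar unitary $u\in P\cap Q$. Take self-adjoint contractions $w\in\cW$ and $b'\in M_{4t}$, and put
$$b=E_{4t}(w),\qquad z=E_M(b),\qquad m=E_M(b').$$
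Apply Lemma \ref{mult} with $r=1/2$, $b_j=u^jbu^{-j}$ and $b_j'=u^jb'u^{-j}$, and call the resulting entries $T_n,K_n,B_n$. Then $T_n$ is a self-adjoint contraction which preserves the unit ball $(M)_1$, and $\norm{K_n}\le3$.

\emph{Step 1: $\norm{B_n}\to0$.} For $a\in M$, the vectors $u^ja$ are the images of an orthonormal sequence under right multiplication by $a$. So for any Hilbert space $\mathcal K$ and $\zeta_j\in\cF\otimes\mathcal K$,
\begin{equation}\label{row}
\Big\|\sum_{j=1}^n(u^ja\ell_i\otimes1)\zeta_j\Big\|=\Big\|\sum_{j=1}^nu^ja\otimes e_i\otimes\zeta_j\Big\|\le\norm a\Big(\sum_{j=1}^n\norm{\zeta_j}^2\Big)^{1/2}.
\end{equation}
Using $\ell_i^*a\ell_j=\delta_{ij}\tau(a)$ and $E_M(w)=0$, write $w$ as a finite sum of operators $a\ell_iY$ and $Y\ell_i^*a$, with $a\in M$ and $Y$ bounded on $\cF$. By \eqref{row} and its adjoint, $\|\sum_{j\le n}u^jwu^{-j}\otimes Y_j\|\le C_w\sqrt n$ for all contractions $Y_j$ on $\mathcal K$. Since $u\in M_{4t}$, applying $E_{4t}\otimes\mathrm{id}$ gives the same bound for $\sum_jb_j\otimes Y_j$. Now use Lemma \ref{mult}.

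\emph{Step 2: $\sup_{v\in(M)_1}\norm{K_nv}\to0$.} It is enough to prove this for each $\Theta_{k,l}$ with $(k,l)\ne(0,0)$. By left-right symmetry we may assume $k\ge1$. Then
$$\Theta_{k,l}v=\frac1n\sum_j\sR_l(b_j')(u^j\eta u^{-j}v),\qquad\eta=\Pi_k\widehat b.$$
The right side is a contractive linear function of $\eta\in\cF_k$, so we may replace $\eta$ by a monomial $ac_i\eta'$. The $j$th term is then $u^ja\ell_i\zeta_j$ with $\norm{\zeta_j}\le\norm{\eta'}$, and \eqref{row} applies.

\emph{Step 3: passing to the ultrapower.} Steps 1 and 2 and Lemma \ref{tri}(ii) give
\begin{equation}\label{unif}
\lim_{n\to\infty}\ \sup_{v\in(M)_1}\norm{T_n^2v-E_t(T_n^2v)}_2=0.
\end{equation}
Inside $\wM^\omega$, let $A=\{u\}'\cap M^\omega$ and $C=A\cap M_t^\omega$. Define $T_\infty v=E_A(zvm)$ for $v\in A$, and let $T_n$ act on $M^\omega$ coordinatewise. For $v\in A$ we have $T_nv=\frac1n\sum_ju^j(zvm)u^{-j}$, which tends to $T_\infty v$ in $L^2$ by the mean ergodic theorem. Hence $T_n^2v\to T_\infty^2v$, and \eqref{unif} shows that $T_\infty^2v\in C$.

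The operator $T_\infty$ is self-adjoint on $L^2(A)$, so its range and that of $T_\infty^2$ have the same closure. Thus $T_\infty=E_CT_\infty E_C$, and
\begin{equation}\label{reduce}
\tau(zvmv^*)=\tau\big(zE_C(v)mE_C(v)^*\big)\qquad(v\in A).
\end{equation}
The algebra $C$ does not depend on $z$ or $m$, and both sides are bilinear and $L^2$-continuous in $(z,m)$. By \eqref{dense} and Lemma \ref{fock}, \eqref{reduce} holds for all $m\in M$ and all $z\in M$ orthogonal to $Q_{4t}$. In particular it holds for all $z\in M$ orthogonal to $Q_t$.

\emph{Step 4: conclusion.} Now let $m\in P$, let $w\in\cW$ be arbitrary, and put $z=E_ME_t(w)$. Choose a Haar unitary $v\in P'\cap M^\omega\subseteq A$. The contractions $v_k=E_C(v^k)$ tend weakly to $0$ and lie in $M^\omega\cap M_t^\omega$. By \eqref{reduce},
$$\tau(zm)=\tau(zv^kmv^{-k})=\tau(zv_kmv_k^*)=\tau(E_t(w)v_kmv_k^*)=\tau(wv_kE_t(m)v_k^*).$$
Let $y\in\Alg(M,\bS)$. Since $\widehat w$ is a finite sum of monomials of positive degree, the function $a\mapsto\tau(waya^*)$ on $M$ is a finite sum of functions $\tau(am')\tau(a^*m'')$ with $m',m''\in M$. The same formula then holds for $a\in M^\omega$, so $\tau(wv_kyv_k^*)\to0$. By $L^2$-approximation this is also true for $y=E_t(m)$. Thus $\tau(zm)=0$, and \eqref{dense} gives $m\in Q_t$. As $t$ was arbitrary, $P\subseteq Q$.
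\end{proof}

\begin{cor}\label{gamma}
Suppose that $M$ is a factor with property $\Gamma$, or is diffuse and amenable, or has diffuse center. Then \eqref{rec} holds for every diffuse $N\subseteq M$, every $\X$ with $W^*(N,\X)=M$, and every $t>0$.
\end{cor}

\begin{proof}
In each case $M'\cap M^\omega$ is diffuse (\cite{Dix69,Con76}). Take $P=M$ in Theorem \ref{main}(b).
\end{proof}

\begin{rem}
Every separable II$_1$ factor has a masa $N$ with $L^2(M)\ominus L^2(N)$ coarse \cite{Pop21}. No element outside $N$ is then singular over $N$, so the hypothesis of \cite[Theorem 2.1]{MS25} fails for every generating tuple. Corollary \ref{gamma} applies to such $N$ as well.
\end{rem}

Part (a) of the theorem can be iterated. This removes the restrictions on the generators in \cite[Corollary 2.2]{MS25}.

\begin{cor}\label{allgen}
In each of the following cases, \eqref{rec} holds for all $t>0$ and all $\X$ with $W^*(N,\X)=M$.
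\begin{enumerate}
\item $M=P_1\overline\otimes P_2$, where $N\cap P_1$ and $P_2$ are diffuse.
\item $M$ has a regular amenable subalgebra $P$, for instance a Cartan subalgebra, with $N\cap P$ diffuse.
\item $M$ is generated by $N$ and some set of elements, each singular over a subalgebra of $N$. This includes unitaries commuting with diffuse subalgebras of $N$, as in the Property $C'$ case of \cite{MS25}.
\end{enumerate}
\end{cor}

\begin{proof}
If a unitary $v\in M$ normalizes a diffuse $D\subseteq Q$ and $u\in D$ is a Haar unitary, then $v=(vu^{-n}v^*)vu^n$, so $v\in Q$ by \eqref{mix}. In case 1 this gives $P_2\subseteq Q$, and then $P_1\subseteq Q$. In case 2, Theorem \ref{main}(b) gives $P\subseteq Q$, so $Q$ contains the normalizer of $P$. Case 3 follows from Theorem \ref{main}(a).
\end{proof}

\subsection{Small perturbations}

For two classes of factors without property $\Gamma$, an arbitrary diffuse $N$ still suffices when $t$ is small.

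\begin{thm}\label{small}
Let $M=W^*(\X)$ be a II$_1$ factor which has property (T) or is a tensor product of two II$_1$ factors. There is $t_0>0$, depending only on $\X$, such that \eqref{rec} holds for every diffuse $N\subseteq M$ and all $0<t\le t_0$.
\end{thm}

We first pass from uniform approximate recovery to exact recovery, by averaging in the basic construction as in \cite{Chr79,Pop06}.

\begin{lem}\label{exact}
Let $M$ be a factor, $N$ diffuse, and $p\in N$ a nonzero projection. Suppose that $pMp$ is generated by a group $\mathcal G$ of its unitaries with $\norm{v-E_t(v)}_2\le\frac12\norm p_2$ for all $v\in\mathcal G$. Then $Q_t=M$.
\end{lem}

\begin{proof}
Give $p\wM p$ its normalized trace $\tau_p$, with trace vector $\Omega$. Let $e$ be the Jones projection onto $L^2(pM_tp)$ and $\Tr$ the canonical trace on $\langle p\wM p,e\rangle$, so that $\Tr(ye)=\langle y\Omega,\Omega\rangle$. Let $y$ be the element of least norm in the $L^2(\Tr)$-closed convex hull of $\{vev^*:v\in\mathcal G\}$. It commutes with $pMp$ and satisfies $0\le y\le1$, $\Tr(y)\le1$ and $\langle y\Omega,\Omega\rangle\ge3/4$. So $f=1_{(1/2,1]}(y)$ satisfies $f\Omega\ne0$ and $s:=\Tr(f)<2$.

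The projection $f$ commutes with the left action of $pMp$ and the right action of $pM_tp$. Hence $f\Omega$ commutes with the diffuse algebra $pQ_tp$, and $f\Omega\in L^2(pQ_tp)$ by \eqref{mix}. It follows that $f$ preserves $L^2(pM_tp)$, so $fe=ef=qe$ for a projection $q\in pM_tp$. Since $q\Omega=f\Omega$, we have $0\ne q\in pQ_tp$.

Again by \eqref{mix}, $(pMp)'\cap p\wM p$ lies in $pMp$, so it equals $\C p$. The $pMp$-central normal functional $\Tr(f\,\cdot)$ on $p\wM p$ is therefore $s\tau_p$. The projection $g=qf-qe$ then satisfies $\Tr(ga)=(s-1)\tau_p(qa)$ for $a\in p\wM p$. In particular $s\ge1$, and
$$\norm{ga\Omega}^2=\Tr(gaea^*)\le\Tr(gaa^*)\le(s-1)\norm{a\Omega}^2.$$
As $s<2$, this forces $g=0$. For $m\in qMq$ we get $m\Omega=qmf\Omega=qfm\Omega=qem\Omega$. Thus $qMq\subseteq Q_t$.

Finally, partition $1$ into projections $q_j\in Q_t$ with $\tau(q_j)\le\tau(q)$, and choose $w_j\in M$ with $w_j^*w_j=q_j$ and $w_jw_j^*\le q$. For a Haar unitary $u$ of $q_jQ_tq_j$ we have $w_j=(w_ju^{-n}w_j^*)w_ju^n$, so $w_j\in Q_t$ by \eqref{mix}. Hence $q_iMq_j\subseteq w_i^*(qMq)w_j\subseteq Q_t$ for all $i,j$.
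\end{proof}

\begin{proof}[Proof of Theorem \ref{small}]
We verify the estimate in Lemma \ref{exact} with $p=1$. Enlarging $N$ only improves it, so we prove it for $N=\C$. Polynomial approximation shows that $\norm{a-E_t(a)}_2\to0$ as $t\to0$, for each $a\in M$.

If $M$ has property (T), then the unital trace-preserving completely positive maps $E_ME_t|_M$ converge to the identity uniformly on $(M)_1$ (\cite{CJ85}, \cite[Proposition 4.1]{Pop06}). Since $\norm{E_tv}_2\ge\norm{E_ME_tv}_2$, we can take $\mathcal G=\mathcal U(M)$.

Now let $M=P_1\overline\otimes P_2$. If some $P_i$ is amenable, then $M$ has property $\Gamma$ and Corollary \ref{gamma} already gives the theorem. Otherwise fix $0<\epsilon\le1/4$. By \cite[Theorem 5.1]{Con76}, non-amenability gives unitaries $u_1,\dots,u_n\in P_1$ with $\|\frac1n\sum_ju_j\otimes(u_j^*)^{\op}\|_{\min}<1$. Passing to products and then adding adjoints, we may assume that this norm is at most $\epsilon$ and that the list is closed under adjoints.

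Apply Lemma \ref{mult} with $r=\epsilon$, $b_j=E_{t/\epsilon^2}(u_j)$ and $b_j'=b_j^*$. Then $T$ is a self-adjoint contraction, $\norm K\le4\epsilon$ and $\norm B\le2\epsilon$. For small $t$ we have $\norm{E_M(b_j)-u_j}_2\le\epsilon$ for all $j$, so $\norm{T^2v-v}_2\le4\epsilon$ for every $v\in\mathcal U(P_2)$. Lemma \ref{tri}(ii) with $\delta=4\epsilon$ gives $\norm{v-E_tv}_2\le8\epsilon+48\epsilon^2\le20\epsilon$. By symmetry the same holds on $\mathcal U(P_1)$ for small $t$. Take $\epsilon=1/80$ and $\mathcal G=\mathcal U(P_1)\mathcal U(P_2)$.
\end{proof}

\subsection{Dependence on the subalgebra and on the generators}

We now show that Corollary \ref{gamma} extends neither to Cartan factors nor to non-prime factors. In particular, the restriction on $t$ in the non-prime case of Theorem \ref{small} is necessary.

\begin{thm}\label{counter}
\begin{enumerate}[(a)]
\item There are a II$_1$ factor $M=W^*(\X)$ with a Cartan subalgebra and a diffuse abelian $N\subset M$ such that \eqref{rec} fails for all large $t$.
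\item Such $N$ and $\X$ also exist in $M=L(\FF_\nu)\overline\otimes L(\FF_\nu)$, for all large integers $\nu$.
\item For $M$ as in (b) and any diffuse $N\subset M$, some finite generating tuple satisfies \eqref{rec} for all $t>0$.
\end{enumerate}
\end{thm}

Suppose that $N=W^*(x_0)$ with $x_0=x_0^*$. For a nonempty word $w=i_1\cdots i_k$ in the letters $0,\dots,d$, let $\kappa(w)$ be the free cumulant $\kappa_k(x_{i_1},\dots,x_{i_k})$. We refer to \cite{NS06,Spe98} for scalar and operator-valued cumulants. Given $\epsilon>0$, let $\wt(w)=5^a\epsilon^b$, where $a$ is the number of zeros in $w$ and $b$ is the number of other letters.

\begin{lem}\label{stein}
Suppose that $\norm{x_0}\le2$, $\kappa(00)=1$ and
\begin{equation}\label{cum}
\sum_{w\ne00}\abs{\kappa(w)}\wt(w)\le1.
\end{equation}
If $E_N(x_j)=0$, then $x_j\perp Q_t$ for all $t\ge\epsilon^{-2}$.
\end{lem}

\begin{proof}
For linear functionals $f,f'$ on $\C\langle y_0,\dots,y_d\rangle$, define $f\circ_if'$ and $\sigma f$ on monomials $h$ by
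$$(f\circ_if')(h)=\sum_{h=ay_ib}f(a)f'(b),\qquad(\sigma f)(h)=f(y_0h).$$
The products $\circ_i$ are mutually associative, and $\sigma(f\circ_if')=(\sigma f)\circ_if'+\delta_{i0}f(1)f'$. Put $\psi_\emptyset(h)=\tau(h(x_0,\X))$ and $\psi_{i_1\cdots i_k}=\psi_\emptyset\circ_{i_1}\psi_\emptyset\cdots\circ_{i_k}\psi_\emptyset$. Sorting non-crossing partitions by the block of the first point gives
\begin{equation}\label{first}
\tau(x_ih(x_0,\X))=\sum_w\kappa(iw)\psi_w(h)\qquad(0\le i\le d),
\end{equation}
where $w$ may be empty and the sum is finite for each $h$. It follows that $\sigma\psi_{0^n}=\psi_{0^{n-1}}+\sum_w\kappa(0w)\psi_{w0^n}$, where the first term is absent for $n=0$. Setting $f_{m,n}=\sigma^m\psi_{0^n}$ and $f_{m,-1}=0$, we obtain
\begin{equation}\label{recursion}
f_{m,n+1}=f_{m+1,n}-f_{m,n-1}-\sum_{w\ne0}\kappa(0w)\,\sigma^m\psi_{w0^n}.
\end{equation}

Fix a polynomial $g$, and let $\xi=g(x_0,\X+\sqrt t\,\bc)\in\cF$. Consider all expressions
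$$\varphi=f_{m_0,n_0}\circ_{i_1}f_{m_1,n_1}\cdots\circ_{i_k}f_{m_k,n_k},\qquad k\ge1,\quad i_1,\dots,i_k\ne0,$$
with weights $\wt(\varphi)=\epsilon^k\prod_l3^{m_l}5^{n_l}$, and let $\Lambda=\sup_\varphi\abs{\varphi(g)}/\wt(\varphi)$. For a monomial $h$ of degree $e$ in $y_0$ we have $\abs{f_{m,n}(h)}\le C_h\binom{m+e}n2^{m+e-n}\le C_h3^{m+e}$. Only $k\le\deg g$ and finitely many monomials $h$ contribute to $\varphi(g)$, so $\Lambda<\infty$.

If some $n_l\ge1$, substitute \eqref{recursion} for that factor. Each $\sigma^m\psi_{w0^n}$ is a product of the same form (possibly with $k=0$), of weight $3^m5^n\wt(w)$. Also $\sum_{w\ne0}\abs{\kappa(0w)}\wt(w)\le1/5$ by \eqref{cum}. Hence
$$\abs{\varphi(g)}\le\Big(\frac35+\frac1{25}+\frac1{25}\Big)\Lambda\wt(\varphi).$$
If instead all $n_l=0$, then
$$\abs{\varphi(g)}=t^{-k/2}\abs{\langle\xi,\,x_0^{m_0}c_{i_1}x_0^{m_1}\cdots c_{i_k}x_0^{m_k}\rangle}\le\norm{\Pi_+\xi}\wt(\varphi).$$
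So $\Lambda\le\max(\frac{17}{25}\Lambda,\norm{\Pi_+\xi})$, which gives $\Lambda\le\norm{\Pi_+\xi}$. In particular, $\abs{\psi_w(g)}\le\wt(w)\norm{\Pi_+\xi}$ whenever $w$ has a nonzero letter.

Since $\tau(x_jx_0^n)=0$ for all $n\ge0$, all the cumulants $\kappa(j0^n)$ vanish. Now \eqref{first} and \eqref{cum} yield $\abs{\langle\xi,x_j\rangle}\le\epsilon^{-1}\norm{\Pi_+\xi}$. The vectors $\xi$ of this form are dense in $\cH_t$, by Lemma \ref{fock} and Kaplansky's theorem. The inequality therefore holds for $\xi\in Q_t$, where $\Pi_+\xi=0$.
\end{proof}

We verify \eqref{cum} in a trace-preserving crossed product $M=A\rtimes_\alpha\FF_\nu$. Let $\Sigma$ consist of the free generators and their inverses, and put
$$x_0=\frac1{\sqrt{2\nu}}\sum_{g\in\Sigma}u_g,\qquad\eta=\frac1{2\nu}\sum_{g\in\Sigma}\alpha_g.$$
Then $\kappa(00)=1$, and by \cite{Kes59} $x_0$ has an atomless distribution and norm at most $2$. Let $\cA\subseteq A$ be an invariant unital $*$-subalgebra. Let $\X$ consist of the real and imaginary parts of the $\nu$ generating unitaries, together with finitely many nonzero self-adjoint elements of $\cA$ of trace zero that generate $A$.

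\begin{lem}\label{crossed}
Suppose that $\cA$ has a norm with $\norm1_\cA=1$ such that, for $f,f'\in\cA$ and $g\in\Sigma$,
$$\abs{\tau(f)}\le\norm f_\cA,\qquad\norm{ff'}_\cA\le2\norm f_\cA\norm{f'}_\cA,\qquad\norm{\alpha_g(f)}_\cA\le8\norm f_\cA,$$
and $\norm{\eta(f)}_\cA\le12\nu^{-1/2}\norm f_\cA$ when $\tau(f)=0$. If $\nu$ exceeds an absolute constant, then \eqref{cum} holds for small $\epsilon$.
\end{lem}

\begin{proof}
We use formal power series in non-commuting variables $\zeta_0,\dots,\zeta_d$ which commute with $M$. Linear and multilinear maps act on the coefficients. Put
$$Z=\sum_{i=0}^dx_i\zeta_i,\qquad R=\sum_{w\ne\emptyset}\kappa(w)\zeta_w,\qquad G=(1+R-Z)^{-1}.$$
Let $E$ be $\tau$ or $E_A$, with cumulants $\kappa_n^E$. Expand $G=\sum_nb(Zb)^n$, where $b=(1+R)^{-1}$, and sort partitions by the block of the first $Z$. This shows that $\Psi=E(G)$ satisfies
\begin{equation}\label{dyson}
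(1+R)\Psi=1+\sum_{n\ge1}\kappa_n^E(Z\Psi,\dots,Z\Psi).
\end{equation}
This equation determines $\Psi$ degree by degree. For $E=\tau$ it is solved by $\Psi=1$, so $\tau(G)=1$. From now on let $\Psi=E_A(G)=1+U$. The series $U$ has coefficients in $\cA$, no constant term, and $\tau(U)=0$.

Write $Z=Z_A+\sum_{g\in\Sigma}u_g\theta_g$, where $Z_A$ has coefficients in $\cA$ and the $\theta_g$ are scalar linear forms. For group elements $g_l$ and $f_l\in A$, M\"obius inversion gives
$$\kappa_n^{E_A}(u_{g_1}f_1,\dots,u_{g_n}f_n)=\kappa_n(u_{g_1},\dots,u_{g_n})\,u_{g_1}f_1\cdots u_{g_n}f_n.$$
For $n\ge2$ and $g_l\in\Sigma\cup\{1\}$, the scalar cumulant vanishes unless $n=2k$ and $(g_l)=(g,g^{-1},\dots,g,g^{-1})$ with $g\in\Sigma$. In that case it is a signed Catalan number $\gamma_k$, with $\gamma_1=1$ and $\abs{\gamma_k}\le4^k$ (\cite[Lecture 15]{NS06}). So \eqref{dyson} reads $(1+R)\Psi=1+\zeta_0^2\Psi+F(U)$, where
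$$F(U)=Z_A\Psi-\zeta_0^2\Psi+\sum_{g\in\Sigma}\sum_{k\ge1}\gamma_k\big(\theta_g\alpha_g(\Psi)\theta_{g^{-1}}\Psi\big)^k.$$
Applying $\tau$ and substituting back, we get
\begin{equation}\label{fixed}
R-\zeta_0^2=\tau(F(U)),\qquad U=F(U)-\tau(F(U))(1+U).
\end{equation}

Give series the norm $\|\sum_wf_w\zeta_w\|=\sum_w\norm{f_w}_\cA\wt(w)$, and assume $\epsilon\le\nu^{-1/2}$. Then $\|\theta_g-(2\nu)^{-1/2}\zeta_0\|\le\epsilon$ and $\norm{\theta_g}\le5\nu^{-1/2}$. Let $U'$ be any series with $\tau(U')=0$ and $\norm{U'}\le1$. In $F(U')$, the terms with $k\ge2$ have total norm at most $2\nu\sum_{k\ge2}(C/\nu)^k$, with $C$ absolute. The other terms add up to $\zeta_0\eta(U')\zeta_0(1+U')$ plus a series of norm at most $C_\X\epsilon$. So for large $\nu$,
$$\norm{F(U')}\le C'\nu^{-1/2}+C_\X\epsilon,$$
with $C'$ absolute. Choose $\nu$ and then $\epsilon$ so that this is at most $1/3$.

The series $F(U)$ has no constant term, and its part of degree at most $n$ depends only on the part of $U$ of degree less than $n$. By induction, the second equation in \eqref{fixed} shows that every truncation of $U$ has norm at most $\frac13+\frac13\cdot2=1$. The first equation now gives $\norm{R-\zeta_0^2}\le1/3$, which implies \eqref{cum}.
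\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
The entries of $\X$ that lie in $\cA$ are nonzero and orthogonal to $N=W^*(x_0)$. By Lemmas \ref{stein} and \ref{crossed}, for (a) and (b) it suffices to exhibit $\cA$ and its norm.

(a) Let $p\equiv1\pmod4$ be a large prime and $2\nu=p+1$. By \cite{LPS87} there is an embedding $\FF_\nu\subset SO(3)$ such that $\|\sum_{g\in\Sigma}\pi(g)\|\le2\sqrt p$ for every nontrivial irreducible representation $\pi$ of $SO(3)$. The action on $SO(3)$ by left translation is free and ergodic, so $A=L^\infty(SO(3))$ is a Cartan subalgebra of the II$_1$ factor $M$. Let $\cA$ consist of the finite sums $f=\sum_\pi\Tr(a_\pi\pi(\cdot))$ over irreducible representations, with $\norm f_\cA=\sum_\pi\Tr\abs{a_\pi}$. This is the Fourier algebra norm, which is submultiplicative \cite{Eym64}. Since $\alpha_g$ replaces $a_\pi$ by $a_\pi\pi(g)^{-1}$, the hypotheses of Lemma \ref{crossed} hold. The nine matrix entries are real, have trace zero and generate $A$.

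(b) Let $\FF_\nu$ act on $A=L(\FF_\nu)$ by conjugation, so that $M\cong L(\FF_\nu\times\FF_\nu)$. Take $\cA=\C\FF_\nu$ and $\norm f_\cA=\sum_n2^n\norm{f_n}_2$, where $f_n$ is the part of $f$ supported on words of length $n$. By \cite[Lemma 1.3]{Haa79}, $\norm{(f_kf_l')_n}_2\le\norm{f_k}_2\norm{f_l'}_2$, and the left side vanishes for $n>k+l$. This gives the product estimate.

The conjugation action on $\FF_\nu\setminus\{1\}$ has cyclic stabilizers, so its permutation representation is weakly contained in the regular one. By \cite{Kes59}, $\norm{\eta(f)}_2\le\nu^{-1}\sqrt{2\nu-1}\norm f_2$ when $\tau(f)=0$. Both $\alpha_g$ and $\eta$ increase word length by at most $2$, so passing from $\norm\cdot_2$ to $\norm\cdot_\cA$ costs at most a factor $8$. This gives the other estimates. The real and imaginary parts of the free generators generate $A$.

(c) Choose orthogonal projections $p_n\in N$ with $\tau(p_n)=2^{-n}$. By the compression formula of \cite{Voi90}, $p_nMp_n=P_{1,n}\overline\otimes P_{2,n}$ for two free group factors $P_{1,n},P_{2,n}$. Choose free self-adjoint unitaries of trace zero $a_{1,n},a_{2,n},a_{3,n}$ in $P_{1,n}$, and likewise $a_{4,n},a_{5,n},a_{6,n}$ in $P_{2,n}$. Let $\X$ be any finite generating tuple with $x_j=\sum_na_{j,n}$ for $1\le j\le6$.

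Fix $t$, and put $z_j=p_n(x_j+\sqrt t\,c_j)p_n=a_{j,n}+\sqrt t\,p_nc_jp_n$. By Lemma \ref{fock}, the operator $\Theta\xi=\frac13\sum_{j=1}^3z_j\xi z_j$, with products taken in $M\langle\bc\rangle$, preserves $\cH_t$. Left and right multiplication by $p_nc_jp_n$ have norm at most $\tau(p_n)^{1/2}$. Moreover $\|\frac13\sum_{j=1}^3a_{j,n}\otimes a_{j,n}^{\op}\|_{\min}=2\sqrt2/3$, the spectral radius of the $3$-regular tree. So, as $n\to\infty$, the entries of $\Theta$ satisfy $\norm K\to0$ and $\limsup\norm B<1$.

The self-adjoint operator $T$ fixes each $v\in\mathcal U(P_{2,n})$. Lemma \ref{tri}(i) with $\delta=1$ gives
$$\norm{v-E_tv}_2\le\frac{\norm K}{1-\norm B}\norm{p_n}_2=o(1)\norm{p_n}_2,$$
uniformly in $v$. Using $j=4,5,6$ gives the same bound on $\mathcal U(P_{1,n})$. For large $n$, Lemma \ref{exact} applies with $p=p_n$ and $\mathcal G=\mathcal U(P_{1,n})\mathcal U(P_{2,n})$.
\end{proof}

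\subsection{Non-microstates free entropy}

By \cite[Corollary 3.9]{Voi98-1}, the conjugate variables of $\X+\sqrt t\,\bS$ relative to $N$ are $t^{-1/2}E_t(s_i)$. Since $\sqrt t\,(s_i-E_ts_i)=E_tx_i-x_i$, we have
$$\Phi^*(\X+\sqrt t\,\bS:N)=\frac dt-\frac1{t^2}\sum_{i=1}^d\norm{x_i-E_tx_i}_2^2.$$
Recall that $\chi^*(\X:N)=\frac12\int_0^\infty\big[\frac d{1+t}-\Phi^*(\X+\sqrt t\,\bS:N)\big]dt+\frac d2\log(2\pi e)$. It follows that
$$h^*(\X:N):=\lim_{\epsilon\to0}\Big[\chi^*(\X+\sqrt\epsilon\,\bS:N)-\frac d2\log(2\pi e\epsilon)\Big]=\frac12\int_0^\infty\sum_{i=1}^d\norm{x_i-E_tx_i}_2^2\,\frac{dt}{t^2}.$$
The proof of strong 1-boundedness in \cite{MS25} goes through the vanishing of this quantity. Unlike 1-bounded entropy, it turns out not to be an invariant.

\begin{cor}
In the situations of Corollaries \ref{gamma} and \ref{allgen}, $\Phi^*(\X+\sqrt t\,\bS:N)=d/t$ for all $t>0$, and $h^*(\X:N)=0$. In the situation of Theorem \ref{small}, $h^*(\X:N)$ is finite, with a bound independent of the diffuse subalgebra $N$. On $L(\FF_\nu)\overline\otimes L(\FF_\nu)$ with $\nu$ large, $h^*(\X:N)$ depends both on the diffuse abelian subalgebra $N$ and on the generating tuple $\X$.
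\end{cor}

\begin{proof}
The first two statements follow from the formulas above. For the pair in Theorem \ref{counter}(b) we have $0<h^*(\X:N)<\infty$. The value becomes $0$ if we change only $N$ (Corollary \ref{allgen}) or only $\X$ (Theorem \ref{counter}(c)).
\end{proof}

\subsection{Strong 1-boundedness and 1-bounded entropy}

We finish with an upper bound on $Q$, which shows that Theorem \ref{main} is optimal in free group factors.

Let $N=W^*(y)$ be diffuse with $y=y^*$, and fix a bounded sequence of self-adjoint matrices $y^{(k)}\in M_k(\C)$ converging to $y$ in law. Let $\mathbf a$ be a finite self-adjoint tuple in $M$, and $\mathcal O$ a neighborhood of the law of $(\mathbf a,\X,y)$. Let $\Gamma_k(\mathcal O)$ be the set of self-adjoint matrix tuples $\mathbf a'$ such that, for some $\X'$, the tuple $(\mathbf a',\X',y^{(k)})$ has law in $\mathcal O$ and obeys a fixed, sufficiently large operator norm bound. For $N\subseteq P\subseteq M$, the \emph{1-bounded entropy of $P$ in the presence of $M$} is
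$$h(P:M)=\sup_{\mathbf a\subset P}\ \sup_{\epsilon>0}\ \inf_{\mathcal O}\ \limsup_{k\to\infty}\frac1{k^2}\log\mathcal K_\epsilon(\Gamma_k(\mathcal O)),$$
where $\mathcal K_\epsilon$ is the $\epsilon$-covering number for the normalized Hilbert--Schmidt norm. It does not depend on the choices made, and $M$ is strongly 1-bounded if and only if $h(M:M)<\infty$ (\cite{Hay18}). Write $\norm\X_2^2=\sum_i\norm{x_i}_2^2$. The next lemma is a quantitative form of \cite[Lemma 2.1]{MS25}, proved by the classical packing argument for a Gaussian channel.

\begin{lem}\label{cap}
If $N$ is diffuse and abelian, then $h(Q_t:M)\le\norm\X_2^2/t$. In particular $h(Q:M)\le0$, and \eqref{rec} for a single $t$ implies that $M$ is strongly 1-bounded.
\end{lem}

\begin{proof}
Given $\mathbf a\subset Q_t$ and $\epsilon>0$, choose a tuple $f$ of polynomials with $\|f(y,\X+\sqrt t\,\bS)-\mathbf a\|_2<\epsilon/2$. Let $\mu_{\X'}$ be the distribution of $\X'+\sqrt t\,\mathbf G$, where $\mathbf G$ is a standard GUE $d$-tuple, and put $\Omega(\mathbf a')=\{\mathbf Y:\|f(y^{(k)},\mathbf Y)-\mathbf a'\|_2<\epsilon/2\}$. If $\mathcal O$ is small and $k$ is large, then $\mu_{\X'}(\Omega(\mathbf a'))\ge1/2$ for all $(\mathbf a',\X')$ as in the definition of $\Gamma_k(\mathcal O)$. Indeed, a sequence of exceptions would contradict the asymptotic freeness of GUE matrices from bounded deterministic matrices \cite{Voi98-2}. By the Cauchy--Schwarz inequality,
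$$\frac14\le\mu_0(\Omega(\mathbf a'))\int\Big(\frac{d\mu_{\X'}}{d\mu_0}\Big)^2d\mu_0=\mu_0(\Omega(\mathbf a'))\exp\big(k^2\norm{\X'}_2^2/t\big).$$
The sets $\Omega(\mathbf a')$ attached to an $\epsilon$-separated subset of $\Gamma_k(\mathcal O)$ are disjoint. Such a subset therefore has at most $4\sup_{\X'}\exp(k^2\norm{\X'}_2^2/t)$ elements. Shrinking $\mathcal O$ completes the proof.
\end{proof}

By \cite[Corollary 2.4]{MS25}, the generators of a free group factor cannot be recovered at every $t$ over a diffuse abelian $N$. We can now say exactly which elements are recovered.

\begin{cor}
Let $\X$ be any finite self-adjoint generating tuple of $M=L(\FF_n)$, $2\le n<\infty$, and let $N\subset M$ be diffuse and amenable. An element $a\in M$ belongs to $W^*(N,\X+\sqrt t\,\bS)$ for all $t>0$ if and only if $W^*(N,a)$ is amenable.
\end{cor}

\begin{proof}
If $W^*(N,a)$ is amenable, then it lies in $Q$ by Theorem \ref{main}(b). For the converse, the same theorem shows that replacing $N$ by a diffuse abelian subalgebra of $N$ does not change any $M_t$. So $h(Q:M)\le0$ by Lemma \ref{cap}. Every diffuse subalgebra of $L(\FF_n)$ with this property is amenable, by the solution of the Peterson--Thom conjecture (\cite{Hay22}, together with \cite{BeCa22} or \cite{BoCo23}). Hence $W^*(N,a)$ is amenable for every $a\in Q$.
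\end{proof}

\end{document}
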